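\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Lit}[3]{\langle #1,#2,#3\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathit{id}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}

\title{Short Proofs of Soundness and Completeness for $M$-Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given that the $M$-tableau calculus of Lettmann and Peltier is sound, that it is complete when literals are separated only on demand, and that it can be exponentially more concise than ordinary tableaux. Completeness is derived from Herbrand's theorem and the pigeonhole principle, without simulating an ordinary derivation. It is also shown that the on-demand strategy, as originally printed, gets stuck on a set of two unit clauses. The theorem is proved for all inputs once a last-resort step is added, and with no change to the strategy for the standard encoding of clauses.
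\end{abstract}

\section{Introduction}

A clausal tableau (see for instance \cite{Fitting,Haehnle}) often repeats the same inferences below several literals of one clause. The $M$-tableaux of Lettmann and Peltier \cite{LP} avoid this by writing $P(a)\vee P(b)$ as a single literal $P(\alpha)$, where the \emph{abstraction variable} $\alpha$ ranges over $a$ and $b$. A Separation rule takes such a literal apart again. As observed in \cite{LP}, completeness is immediate if Separation is unrestricted. The real question concerns \emph{compact} tableaux, in which Separation is allowed only when an abstraction variable blocks a unification. The main results of \cite{LP} are the soundness of the calculus (Theorem~1) and the completeness of compact tableaux (Theorem~2).\footnote{Throughout, we refer to the arXiv version of \cite{LP}. We have not compared it with the proceedings version.}

The only proofs known to us are the original ones, and both go through ordinary tableaux. For soundness, an $M$-tableau is unfolded by repeated separation and copying, and a nested multiset ordering shows that this ends. For completeness, an ordinary derivation is simulated step by step. The simulation maintains an embedding between the two trees, a substitution for each node and a global substitution, while separations and unifications alternate.

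In this paper the two kinds of steps are kept apart: all separations come first, and all unifications last. This seems to contradict the strategy, which separates only on demand, but the demand is easy to create. If $P(\alpha)$ lies above $\neg P(x)$, then $x$ may be bound to $\alpha$ and no separation is called for. If $P(\alpha)$ lies \emph{below} $\neg P(x)$, then $\alpha$ blocks the unification. More generally, when nothing has been instantiated and nothing is blocked, the lower of two clashing literals has no abstraction variable (Lemma~\ref{lem:lower}). We therefore repeat a contradictory list of clauses until some clash occurs twice on each branch. Both literals of the second occurrence have a partner above them, so both are ordinary literals, and ordinary unification closes the branch.

This use of repetition is the new ingredient. Expanding first and unifying at the end is a classical technique for free-variable tableaux \cite{Fitting,Giese}. Our soundness proof is the textbook argument of following a true branch \cite{Smullyan,Fitting}, adapted to abstraction variables.

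One correction is unavoidable. Read literally, Theorem~2 of \cite{LP} is false, because the prescribed separation may be inapplicable (Example~\ref{ex:stuck}). We add a fallback, available only if a unification is blocked and no prescribed separation is possible anywhere in the tableau. With it, completeness holds for every set of $M$-clauses (Theorem~\ref{thm:complete}). For the encoding of arbitrary clause sets constructed in \cite{LP}, the same proof needs no fallback (Theorem~\ref{thm:flat}).

\section{Notations}

There are two infinite sorts of variables: \emph{ordinary} variables $x,z,\dots$ and \emph{abstraction} variables $\alpha,\beta,\dots$. Substitutions are written on the right, so that $\sigma\tau$ applies $\sigma$ first, and $\id$ is the identity. The number of symbol occurrences in a term $u$, variables included, is $|u|$. Trees grow downwards, and ``above'' and ``below'' are meant strictly.

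We use two classical results (see, e.g., \cite{Fitting}).
\begin{itemize}
\item \emph{Unification theorem.} Two unifiable tuples have a unifier $\sigma$ that involves only their variables and satisfies $\sigma\gamma=\gamma$ for each of their unifiers $\gamma$. We call any such $\sigma$ an \emph{mgu}. It is idempotent, so it can be applied one binding at a time.
\item \emph{Herbrand's theorem.} An unsatisfiable set of clauses has finitely many ground instances $G_1,\dots,G_m$ that are propositionally unsatisfiable (a constant is added if there is none). Thus every choice of one literal from each $G_j$ contains a complementary pair.
\end{itemize}

\section{Shared Literals}

The definitions in this section and the next are those of \cite{LP}. Only the words \emph{head}, \emph{disjunct} and \emph{plain} are added.

\begin{definition}
An \emph{$M$-literal} is a triple $\Lit{L}{\bar t}{\cS}$, where $L(\bar t)$ is a literal, called its \emph{head}, and $\cS$ is a finite set of substitutions with a common domain $\dom(\cS)$. The literals $L(\bar t\eta)$, for $\eta\in\cS$, are its \emph{disjuncts}. The elements of $\dom(\cS)$ must be abstraction variables that occur in the head and in no disjunct. We say that the $M$-literal \emph{introduces} them.

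An \emph{$M$-clause} is a finite set of $M$-literals. It denotes the clause formed by all their disjuncts.
\end{definition}

An $M$-literal with $\cS=\emptyset$ is identified with $\false$, and the empty $M$-clause with $\{\false\}$. Any other $M$-literal is \emph{plain} if its head has no abstraction variable. In that case $\cS=\{\id\}$, the head is the only disjunct, and we simply write $L(\bar t)$.

From now on, $\cC$ is a set of input $M$-clauses. As in \cite{LP}, distinct members of an input $M$-clause introduce distinct variables, and the clause denoted is an ordinary one, free of abstraction variables. We omit $M$-clauses containing $\true$, since they are valid and no rule uses them.

A substitution $\tau$ acts on $\Lit{L}{\bar t}{\cS}$ by acting on the variables of $\bar t$ outside $\dom(\cS)$ and on the terms $\alpha\eta$, for $\alpha\in\dom(\cS)$ and $\eta\in\cS$. If $\tau$ neither moves nor inserts a variable of $\dom(\cS)$, this just applies $\tau$ to the head and to each disjunct.

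\section{The Calculus of $M$-Tableaux}

A \emph{tableau} for $\cC$ is a tree obtained from a root labelled $\true$ by the following rules. A variable is \emph{fresh} if it does not occur in the current tableau.

\paragraph{Expansion Rule.}
Take a copy with fresh variables of an $M$-clause of $\cC$, and attach its members as children to a leaf.

\paragraph{Instantiation Rule.}
Apply $[x\backslash u]$ to all labels, where $x$ is ordinary. This is allowed if every node containing $x$ lies below every node that introduces a variable of $u$.

\paragraph{Separation Rule.}
Let $\nu$ be labelled $\Lit{L}{\bar t}{\cS}$, and let $\theta$ be a substitution with domain $\dom(\cS)$ such that $\bar t\theta$ has no variable in $\dom(\cS)$. Let $F$ be the set of fresh abstraction variables of $\bar t\theta$. Let $\cS_1$ consist of those $\eta\in\cS$ for which
\begin{equation}\label{eq:match}
\bar t\eta=\bar t\theta\eta'
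\end{equation}
holds for some (necessarily unique) $\eta'$ with domain $F$. The rule requires $\cS_1\neq\emptyset$. It relabels $\nu$ by $\Lit{L}{\bar t\theta}{\{\eta'\mid\eta\in\cS_1\}}$, applies $\theta$ to the other labels, and then gives $\nu$ a new sibling, a leaf labelled $\Lit{L}{\bar t}{\cS\setminus\cS_1}$. If this leaf is $\false$ it may be left out, and our constructions always leave it out.

\medskip
By (\ref{eq:match}), Separation distributes the disjuncts of $\nu$, unchanged, between $\nu$ and the new leaf. It is always applicable with $\theta\in\cS$, in which case $F=\emptyset$ and $\nu$ becomes plain.

\begin{proposition}\label{prop:inv}
In every tableau for $\cC$:
\begin{enumerate}
\item[(a)] a variable introduced by a node occurs only at or below that node;
\item[(b)] the disjuncts of the children of a non-leaf node form an instance of a clause denoted by a member of $\cC$.
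\end{enumerate}
\end{proposition}

\begin{proof}
We check that each rule preserves both properties. Expansion does, because the copy is fresh. Instantiation inserts an introduced variable only below the node that introduces it. Hence (a) is preserved and $[x\backslash u]$ is applied to every disjunct, which preserves (b).

Consider a Separation at $\nu$. By (a), $\theta$ affects only the subtree of $\nu$. Afterwards the variables of $F$ occur only in this subtree, and those of $\dom(\cS)$ only in the new leaf. By (\ref{eq:match}), any other variable that is inserted by $\theta$ or occurs in the new leaf was already in the label of $\nu$. If it is introduced at all, it is therefore introduced above $\nu$. This gives (a). For (b), the disjuncts of $\nu$ are distributed between two siblings, those below $\nu$ are instantiated by $\theta$, and the others are unchanged. \qed
\end{proof}

\section{Soundness}

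\begin{definition}
A branch is \emph{closed} if it contains $\false$ or two nodes with complementary heads. A tableau is \emph{closed} if all its branches are.
\end{definition}

\begin{theorem}[Soundness]
If $\cC$ has a closed tableau, then $\cC$ is unsatisfiable.
\end{theorem}

\begin{proof}
Fix a model of $\cC$ and a tableau for $\cC$. We walk down from the root, keeping a variable assignment $v$ under which all heads met so far are true. Initially $v$ is arbitrary.

At a non-leaf node, Proposition~\ref{prop:inv}(b) provides a child $\Lit{L}{\bar t}{\cS}$ with a disjunct $L(\bar t\eta)$ that is true under $v$. Move to this child, and reassign to each $\alpha\in\dom(\cS)$ the value of $\alpha\eta$. Now $L(\bar t)$ is true. The earlier heads remain true, because by Proposition~\ref{prop:inv}(a) they contain none of these variables. The walk thus traces a branch without $\false$ whose heads are simultaneously true, and this branch is not closed. \qed
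\end{proof}

\section{Completeness}

We first recall the strategy of \cite[Definitions 9--11]{LP}.

\begin{definition}
A \emph{conflict} is a pair of nodes on one branch with heads $P(\bar s)$ and $\neg P(\bar t)$, where $\bar s$ and $\bar t$ have an mgu $\sigma$. An abstraction variable $\alpha$ is \emph{blocking} if $\alpha\sigma\neq\alpha$, or if $\alpha$ occurs in $x\sigma$ for an ordinary variable $x$ that occurs at or above the node introducing $\alpha$.
\end{definition}

\begin{definition}\label{def:compact}
A tableau is \emph{compact} if it is built under the following restrictions. Expansion is unrestricted. Instantiation is used only to apply the mgu of a conflict with no blocking variable. Separation is used only at a node $\Lit{L}{\bar t}{\cS}$ of a conflict, with mgu $\sigma$, for which some $\alpha\in\dom(\cS)$ is blocking, and only in one of two ways.
\begin{enumerate}
\item The term $\alpha\sigma$ is not an abstraction variable, and $\theta$ records the shape of $\sigma$. That is, for $\beta\in\dom(\cS)$, the term $\beta\theta$ is $\beta\sigma$ if this is an ordinary variable, and otherwise it is $\beta\sigma$ with its variables replaced by pairwise distinct fresh abstraction variables.\footnote{In \cite{LP}, $\theta$ is left unspecified on those $\beta$ for which $\beta\sigma$ is an abstraction variable. We rename them, since the Separation rule requires $\dom(\theta)=\dom(\cS)$.}
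\item The term $\alpha\sigma$ is an abstraction variable, and $\theta\in\cS$.
\end{enumerate}
\end{definition}

The proof in \cite{LP} also separates nodes that introduce a blocking variable without belonging to the conflict. Allowing this would change nothing below. That proof takes for granted that the Separation of Case~1 is applicable. However, (\ref{eq:match}) asks for matching rather than unification, and this can fail.

\begin{example}\label{ex:stuck}
Let $\cC$ consist of the unit $M$-clauses $\Lit{P}{\alpha}{\{[\alpha\backslash z]\}}$ and $\neg P(a)$. They denote $P(z)$ and $\neg P(a)$, so $\cC$ is unsatisfiable. After any number of Expansions, every conflict is between $\neg P(a)$ and a copy of the first $M$-literal. Up to the names of the variables, its mgu is $[\alpha\backslash a]$. Instantiation is forbidden because $\alpha$ is blocking. Case~2 is excluded because $\alpha\sigma=a$. Case~1 prescribes $\theta=[\alpha\backslash a]$, and then $\cS_1=\emptyset$ because $z$ is not an instance of $a$. So only Expansion is ever possible, and $\cC$ has no closed compact tableau.
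\end{example}

\begin{definition}
A tableau is \emph{compact with fallback} if it is built as in Definition~\ref{def:compact}, with one more case for a node that introduces a blocking variable:
\begin{enumerate}
\item[3.] No Separation of Case~1 or~2 is applicable anywhere in the tableau, and $\theta\in\cS$.
\end{enumerate}
\end{definition}

Call a tableau \emph{uninstantiated} if it is built by Expansion and Separation alone. In such a tableau, the nodes of a branch do not interact.

\begin{proposition}\label{prop:local}
In an uninstantiated tableau, each node introduces all the abstraction variables of its label, and a Separation at one node changes no other label. The children of a non-leaf node carry between them exactly the disjuncts of the copy used to expand it. Distinct nodes of a branch share no variable.
\end{proposition}

\begin{proof}
A variable of a label is either introduced there or occurs in one of its disjuncts. So, as long as all disjuncts are free of abstraction variables, each node introduces all its abstraction variables, and by Proposition~\ref{prop:inv}(a) no two nodes share one. A Separation then changes no other label and merely redistributes disjuncts among siblings. By induction, the disjuncts always remain those of the input copies. Finally, distinct nodes of a branch stem from distinct copies, so they share no ordinary variable either. \qed
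\end{proof}

The \emph{weight} of a tableau is the sum of the numbers $|\alpha\eta|$, taken over all its labels $\Lit{L}{\bar t}{\cS}$, all $\eta\in\cS$ and all $\alpha\in\dom(\cS)$.

\begin{lemma}\label{lem:weight}
In an uninstantiated tableau, every Separation of Case 1, 2 or 3 decreases the weight.
\end{lemma}

\begin{proof}
The only change in the sum is that each $\eta\in\cS_1$ is replaced by $\eta'$. By (\ref{eq:match}), $\alpha\eta=\alpha\theta\eta'$ for all $\alpha\in\dom(\cS)$. Together, the terms $\alpha\theta$ contain every variable of $F$. In each of the three cases they also contain a function symbol or an ordinary variable. Hence $\sum_{\beta\in F}|\beta\eta'|<\sum_{\alpha\in\dom(\cS)}|\alpha\eta|$. \qed
\end{proof}

\begin{lemma}\label{lem:lower}
If a conflict in an uninstantiated tableau has no blocking variable, then its lower node is plain.
\end{lemma}

\begin{proof}
Let $\bar s$ be the upper tuple, $\bar t$ the lower one and $\sigma$ the mgu. Since nothing is blocking, $\sigma$ moves only ordinary variables. Suppose that $\bar t$ contains an abstraction variable $\alpha$. By Proposition~\ref{prop:local}, $\alpha$ is introduced by the lower node and does not occur in $\bar s$. Yet it occurs in $\bar t\sigma=\bar s\sigma$. So it occurs in $x\sigma$ for some ordinary variable $x$ of $\bar s$, which makes it blocking, a contradiction. \qed
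\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Every unsatisfiable set $\cC$ of $M$-clauses has a closed tableau that is compact with fallback.
\end{theorem}

\begin{proof}
If some $M$-clause has no disjunct, one Expansion suffices. Otherwise we may ignore all occurrences of $\false$, since they only add closed leaves. By Herbrand's theorem there are $C_1,\dots,C_m\in\cC$, not necessarily distinct, whose clauses have jointly unsatisfiable ground instances $G_1,\dots,G_m$. Let $k$ be the number of distinct atoms in these instances. Write the list $C_1,\dots,C_m$ down $k+1$ times, obtaining a list $D_1,\dots,D_d$ made of $k+1$ \emph{blocks}.

\smallskip\noindent
\textbf{Expansion and Separation.} Starting from the root, which has depth $0$, apply the following steps in any order for as long as possible:
\begin{itemize}
\item expand a leaf of depth $i<d$ with $D_{i+1}$;
\item perform a Separation of Case 1, 2 or 3.
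\end{itemize}
The depth never exceeds $d$. By Proposition~\ref{prop:local}, a node of depth $i$ has at most as many children as $D_{i+1}$ has disjuncts, counted with repetitions. The number of nodes is thus bounded, so there are finitely many Expansions. After the last one, Lemma~\ref{lem:weight} allows only finitely many Separations.

In the final tableau $\cT$, all leaves have depth $d$. No conflict has a blocking variable: one of its two nodes would introduce that variable, and a Separation would still be possible, by Case~3 if by no other.

\smallskip\noindent
\textbf{A plain pair on each branch.} The copies used in $\cT$ have disjoint sets of ordinary variables. So a single ground substitution $\gamma$ maps the clause of every copy of $C_j$ to $G_j$, for all positions $j$ in a block. Fix a branch. At each node other than the root, choose a disjunct and apply $\gamma$ to it. By Proposition~\ref{prop:local}, within each block this selects one literal from each $G_j$, and hence a complementary pair. There are $k+1$ blocks and $k$ atoms, so the same pair $A,\neg A$ is selected in two blocks.

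Let $\nu$ and $\nu'$ be nodes at which $A$ and $\neg A$ are selected in the lower of these two blocks. Each of them is in conflict with a node of the upper block at which the opposite literal is selected. Indeed, the two tuples have a common instance and no common variable, so they are unifiable. By Lemma~\ref{lem:lower}, $\nu$ and $\nu'$ are plain, so their heads are the chosen disjuncts. We have shown:
\begin{quote}
($*$) Every branch has two plain nodes whose heads become complementary under $\gamma$.
\end{quote}

\noindent
\textbf{Closure.} Take a branch that is not closed, and let $\sigma$ be an mgu of its pair in ($*$). Since $\sigma$ involves only ordinary variables, nothing is blocking and the condition of the Instantiation rule is void. Applying $\sigma$ closes this branch and keeps closed branches closed. It preserves ($*$), because plain nodes stay plain and $\sigma\gamma=\gamma$. Treating the branches one after another closes the tableau. \qed
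\end{proof}

Call an $M$-literal \emph{flat} if its tuple consists of pairwise distinct abstraction variables. The encoding of clause sets constructed in \cite[Lemma~1]{LP} replaces $L(\bar t_1)\vee\dots\vee L(\bar t_r)$ by $\Lit{L}{\bar\alpha}{\{[\bar\alpha\backslash\bar t_1],\dots,[\bar\alpha\backslash\bar t_r]\}}$, so it produces only flat $M$-literals. For such inputs the statement of \cite{LP} holds without amendment. Here we use the freedom to choose the mgu, whereas the proof above works for any choice.

\begin{theorem}\label{thm:flat}
If $\cC$ is unsatisfiable and all its $M$-literals are flat, then $\cC$ has a closed compact tableau.
\end{theorem}

\begin{proof}
Repeat the previous proof with a different Separation step: separate a node $\Lit{L}{\bar t}{\cS}$, using any $\theta\in\cS$, whenever it is not plain and both $L$ and its dual occur above it. Every label then stays flat or becomes plain. The topmost node with a given signed predicate on a branch is never separated, so it is flat.

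Hence the node to be separated has a flat tuple $\bar\alpha$, and is in conflict with the topmost dual node, which has a flat tuple $\bar\beta$. For the mgu $[\bar\alpha\backslash\bar\beta]$, the variables $\bar\alpha$ are blocking and the step falls under Case~2. The process ends as before. The nodes $\nu$ and $\nu'$ have both signs of their predicate above them, so they are plain at the end. Thus ($*$) holds, and the closure argument is unchanged. \qed
\end{proof}

\section{An Exponential Compression}

The gain in size also has a short proof. The following family is a variant of the examples in \cite[Sections 1 and 7]{LP}, the second of which is derived from \cite{LL}. Let $\cC_n$ consist of $\{P_0(c)\}$, $\{\neg P_n(x)\}$ and, for $i\in[1,n]$,
\[
E_i=\bigl\{\neg P_{i-1}(x),\ \Lit{P_i}{\alpha}{\{[\alpha\backslash f_1(x)],\dots,[\alpha\backslash f_n(x)]\}}\bigr\}.
\]

\begin{proposition}
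The set $\cC_n$ has a closed compact tableau with $2n+3$ nodes and $O(n^2)$ symbols. Every closed ordinary clausal tableau for its clauses has at least $n^n$ nodes.
\end{proposition}

\begin{proof}
Expand with $\{P_0(c)\}$, and then with $E_1,\dots,E_n,\{\neg P_n(x)\}$, always at the only open leaf. If this leaf has head $P_i(u)$, then $u$ is $c$ or the variable that the leaf introduces. The new variable $x$ occurs only below it. So the mgu $[x\backslash u]$ has no blocking variable, may be applied, and closes the branch of the new child $\neg P_i(x)$. This gives the first claim.

In a closed ordinary tableau, replace all variables by $c$. The ground clause instances that occur in it are jointly unsatisfiable. Choose any $j_1,\dots,j_n\in[1,n]$, and put $u_0=c$ and $u_i=f_{j_i}(u_{i-1})$. The Herbrand interpretation whose true atoms are $P_0(u_0),\dots,P_n(u_n)$ satisfies every ground instance of the clauses except $\neg P_n(u_n)$. This literal must therefore label a node, and there are $n^n$ different terms $u_n$. \qed
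\end{proof}

\section{Future Work}

The tableaux built in the proof of Theorem~\ref{thm:complete} obey the strategy, but they are deliberately redundant. The simulation in \cite{LP} has a further aim, beyond the statement of the completeness theorem: to combine the strategy with refinements that restrict Expansion, such as connection tableaux. Our argument makes no claim about these combinations. Example~\ref{ex:stuck} shows that they too need an amendment, and it would be useful to know whether the last-resort step used here is enough for them.

\end{document}
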